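# Short proofs of the multicolour Ramsey bounds of Axenovich, Gyárfás, Liu and Mubayi

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the two principal theorems of *Multicolor Ramsey numbers for triple systems*. The tower lower bound for cliques follows from one recursive formula, with no case analysis and no estimates of towers. The comparison between $K_3$ and $K_4^3-e$ follows from one colouring rule, which uses $3k$ colours instead of $4k$. A short additional argument lowers this to $2k+\lceil\log_2k\rceil$.

## 1. Introduction

For an $r$-uniform hypergraph $H$, let $R_k(H)$ be the least $n$ such that every $k$-colouring of the $r$-subsets of $[n]$ contains a monochromatic copy of $H$. It is nondecreasing in $k$. Let $K_s^r$ be the complete $r$-uniform hypergraph on $s$ vertices, and let $K_4^-=K_4^3-e=\{abc,abd,acd\}$. Put $t_1(x)=x$ and $t_{r+1}(x)=2^{t_r(x)}$.

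Axenovich, Gyárfás, Liu and Mubayi [1] have two headline theorems, and we prove both in full.

**Theorem A** ([1, Theorem 6]). *If $s>r\ge2$ and $k>r2^r$, then $R_k(K_s^r)>t_r(k/2^r)$.*

**Theorem B** ([1, Theorem 7]). *For $k\ge2$,*
$$R_k(K_3)\le R_{4k}(K_4^-)\qquad\text{and}\qquad R_k(K_4^-)\le R_k(K_3)+1.$$
*Moreover, $R_2(K_4^-)=R_2(K_3)+1=7$.*

### Previous work

**Stepping up.** The proof of Theorem A in [1] modifies the Erdős–Hajnal stepping-up lemma. It orders binary strings, classifies their sequences of first differences by monotonicity and first turning point, and solves the colour recursion $k\mapsto 2k+2r-4$.

Jartoux, Keller, Smorodinsky and Yuditsky [7] use a finer classification to obtain
$$R_k(K_{r+1}^r)>t_r\bigl(\tfrac{\alpha}{2}(k-\tfrac{5r}{2})+\beta\bigr)$$
for $r\ge4$ and $k\ge\lfloor 5r/2\rfloor-5$, where $\alpha\approx1.678$ and $\beta$ are absolute constants. For large $k$, stepping up gives still more, because $R_k(K_3)$ is now known to be superexponential (a 2026 result of OpenAI; see [10]).

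**Shift graphs.** The simplest earlier route to Theorem A that I know is to colour the Erdős–Hajnal shift graph [5]. In this graph $\{x_1,\dots,x_r\}$ is adjacent to $\{x_2,\dots,x_{r+1}\}$ whenever $x_1<\dots<x_{r+1}$. Duffus, Lefmann and Rödl [4] applied it to Ramsey numbers. The standard argument, as in Pudlák and Rödl [9, Section 5], has three steps:

1. Identify each shift graph with the arc digraph of the previous one.
2. Bound the chromatic number of an arc digraph, using bipartite covers or antichains [6].
3. Iterate, and compare the resulting modified tower function with $t_r$.

Moshkovitz and Shapira [8] give a related approach through iterated posets of down-sets. Bradač, Fox and Sudakov [2] give an explicit colouring for $r=3$.

**Theorem B.** I know of no proof other than that of [1], and of no improvement of the factor 4. That proof divides the triples into four types. It checks one type and leaves the other three to the reader as similar.

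### What is new

**Theorem 1.** *For all integers $r,m\ge1$, we have $R_{2^{r-1}m}(K_{r+1}^r)>t_r(m)$. Consequently, Theorem A holds for every $k\ge2^{r-1}$.*

The contribution here is the proof, and I claim no numerical record. The proof streamlines the shift-graph method. Its basic device is classical: record a coordinate where two strings differ, together with the bit there, as in Cole and Vishkin [3].

There are two changes. First, the induction hypothesis covers all words, including those with repeated letters, so the induction needs no order, digraph or antichain. Second, the bit is kept in the colour instead of being passed to the next level. The vertex sets are then exactly the iterated power sets, so there is no tower to estimate.

**Theorem 2.** *For all $k\ge1$, we have $R_k(K_3)\le R_{3k}(K_4^-)$.*

On triples that span two colours, our colouring is the one in [1]. The new observation is that only one property matters: the recorded colour occurs exactly once in the triple. Rainbow triples therefore need no rule or colours of their own, and one argument covers all triples.

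**Theorem 3.** *For all $k\ge1$, we have $R_k(K_3)\le R_{2k+\lceil\log_2k\rceil}(K_4^-)$.*

Section 2 proves Theorem A and Section 3 proves Theorem B. Theorem 3, proved in Section 4, is not needed for either. None of the proofs relies on a cited result.

## 2. The tower bound

**Lemma.** *For all integers $r,m\ge1$ there are a set $V$ of size $t_r(m)$ and a colouring $c$ of $V^r$ with at most $2^{r-1}m$ colours such that, for all $x_1,\dots,x_{r+1}\in V$,*
$$c(x_1,\dots,x_r)=c(x_2,\dots,x_{r+1})\quad\Longrightarrow\quad x_1=x_2. \tag{$*$}$$

*Proof.* For $r=1$, take $V=[m]$ and $c(x)=x$.

Given $V$ and $c$ for $r$, let $V'=\{0,1\}^V$. For $x,y\in V'$, fix a coordinate $\delta(x,y)\in V$ at which $x$ and $y$ differ, choosing any coordinate if $x=y$. Write $\delta_i=\delta(x_i,x_{i+1})$ and define
$$c'(x_1,\dots,x_{r+1})=\bigl(c(\delta_1,\dots,\delta_r),\;x_1(\delta_1)\bigr).$$
This at most doubles the number of colours.

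Suppose $c'(x_1,\dots,x_{r+1})=c'(x_2,\dots,x_{r+2})$. The first entries give $\delta_1=\delta_2$, by $(*)$. The second entries then give
$$x_1(\delta_1)=x_2(\delta_2)=x_2(\delta_1).$$
By the choice of $\delta_1$, this forces $x_1=x_2$. ∎

*Proof of Theorems 1 and A.* Order $V$ arbitrarily and give the set $\{x_1<\dots<x_r\}$ the colour $c(x_1,\dots,x_r)$. By $(*)$, the first $r$ and the last $r$ elements of any $(r+1)$-set receive different colours. Hence $R_{2^{r-1}m}(K_{r+1}^r)>t_r(m)$.

If $s>r$ and $k\ge2^{r-1}$, take $m=\lfloor k/2^{r-1}\rfloor$. Then $m\ge k/2^r$, so
$$R_k(K_s^r)\ge R_{2^{r-1}m}(K_{r+1}^r)>t_r(m)\ge t_r(k/2^r).\qquad ∎$$

**Remark.** For $r\ge2$, the step can add two colours instead of doubling their number. If $\delta_1\ne\delta_2$, let $c'$ be the old colour $c(\delta_1,\dots,\delta_r)$. If $\delta_1=\delta_2$, let $c'$ be the bit $x_1(\delta_1)$, regarded as a new colour.

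The words $(x_1,\dots,x_{r+1})$ and $(x_2,\dots,x_{r+2})$ cannot share an old colour, since $(*)$ would give $\delta_1=\delta_2$. If they share a new colour, then $x_1=x_2$ as before. Thus $R_{2m+2r-4}(K_{r+1}^r)>t_r(m)$ for all $r\ge2$.

## 3. Triangles and $K_4^-$

*Proof of Theorem 2.* Let $n=R_k(K_3)-1$, and let $\phi$ be a $k$-colouring of the pairs of $[n]$ with no monochromatic triangle. Every triple contains a pair whose colour occurs only once in that triple. Choose such a pair, and call the remaining vertex the *tip*. Colour the triple by
$$(\text{colour of the chosen pair},\ \text{position of the tip}),$$
where the position is smallest, middle or largest. This uses at most $3k$ colours.

Suppose $abc$, $abd$ and $acd$ receive the same colour, with first entry red. Then each contains exactly one red pair. Since $bcd$ is not a red triangle, one of these red pairs contains $a$; by symmetry, say it is $ab$. Then $ac$ and $ad$ are not red, so $cd$ is red. The tips of $abc$, $abd$, $acd$ are therefore $c$, $d$, $a$, respectively.

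Both $abc$ and $acd$ contain $a$ and $c$, so their tips cannot both be smallest or both be largest. Thus all three tips are in the middle. But if $c$ and $d$ both lie between $a$ and $b$, then $a$ does not lie between $c$ and $d$. This is a contradiction. ∎

*Proof of Theorem B.* The first inequality follows from Theorem 2. The remaining assertions are standard, and we argue essentially as in [1].

The *link* of a vertex $v$ gives each pair $xy$ not containing $v$ the colour of $vxy$. A monochromatic $K_4^-$ is the same thing as a monochromatic triangle in some link. Hence $R_k(K_4^-)\le R_k(K_3)+1$. Since $R_2(K_3)=6$, this gives $R_2(K_4^-)\le7$.

For the matching lower bound, take the vertex set $\mathbb Z_5\cup\{\infty\}$. Colour the triples $\{\infty,i,i+1\}$ and $\{i,i+1,i+3\}$ red, for $i\in\mathbb Z_5$, and all other triples blue. The red link of $\infty$ is the cycle $0,1,2,3,4$, and the red link of $0$ is the cycle $\infty,1,3,2,4$. By rotation, every red link is a 5-cycle, and so is its blue complement. No link contains a monochromatic triangle, so $R_2(K_4^-)>6$. ∎

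## 4. Fewer colours

*Proof of Theorem 3.* In the proof of Theorem 2, choose a smallest or largest tip whenever possible. The triples for which this is possible use at most $2k$ colours, and we have shown that they contain no monochromatic $K_4^-$.

Call the remaining triples *special*. They are exactly the triples $x<y<z$ with
$$\phi(xy)=\phi(yz)\ne\phi(xz).$$

Label the $k$ colours of $\phi$ by distinct binary strings of length $\lceil\log_2k\rceil$. For distinct colours $p,q$, let $\chi(p,q)$ be the first coordinate in which their labels differ. Three bits cannot be pairwise different, so $\chi$ has no monochromatic triangle. Give a special triple whose pairs have colours $p$ and $q$ the new colour $\chi(p,q)$.

Suppose four vertices $w<x<y<z$ span at least three special triples. If both $wxy$ and $xyz$ were special, then $wx$, $xy$ and $yz$ would share a colour different from $\phi(wy)$ and $\phi(xz)$. Neither $wxz$ nor $wyz$ would then be special, a contradiction.

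So, after reversing the order if necessary, the special triples are $wxy$, $wxz$ and $wyz$. It follows that $\phi(wx)$, $\phi(wy)$ and $\phi(wz)$ are distinct. The three triples receive the values of $\chi$ on the three pairs of these colours, and those values are not all equal. Hence the new colours contain no monochromatic $K_4^-$ either. ∎
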